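\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\ep{\varepsilon}
\def\bra{\langle}
\def\ket{\rangle}
\def\GL{E^{\rm GL}}
\def\dv{\mathop{\rm div}}

\begin{document}

\title{Filling of the vortex core in the lowest-energy states of a Bose-Einstein condensate with excess angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest-energy states of a harmonically trapped two-dimensional Bose gas with angular momentum $(1+\delta)\hbar$ per atom are determined without a variational ansatz. The results are proved in the large-$N$ limit, followed by the limit in which the ratio $\ep$ of the healing length to the cloud radius is small. They cover $\delta=\ep^p$ for every $0<p<4/3$. The excess angular momentum is carried by a second vortex near the edge of the cloud, which pushes the first vortex off the axis. The density on the axis, relative to that of the gas at rest, tends to $f[(\delta/\delta_*)^{3/2}]^2$. Here $f$ is the amplitude profile of an isolated vortex and $\delta_*\simeq0.80\,(\ep|\ln\ep|)^{2/3}$, with the prefactor obtained in closed form. A vanishing relative change of angular momentum therefore takes the core from empty to full.
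\end{abstract}

\maketitle

A quantized vortex on the axis of a trapped condensate carries one $\hbar$ per atom, and Gross-Pitaevskii (GP) theory gives it an empty core. Experiments have found partly filled cores and somewhat larger angular momenta~\cite{Madison}. Tang~\cite{Tang} connected these observations by showing numerically that the core density of a family of trial states rises quickly with angular momentum. His states describe a single excited vortex, and he left open at what angular momentum a second vortex becomes preferable. For weak interactions, the lowest states at fixed angular momentum have been studied in the lowest Landau level~\cite{Butts,Baharian}. For strong interactions, there are numerical minimizations~\cite{Garaud}, point-vortex models with asymmetric vortex pairs~\cite{KP}, and a hydrodynamic treatment of a vortex near the surface~\cite{Anglin}. Rigorous work at fixed rotation frequency locates the first vortices near the center~\cite{IM} and excludes vortices at the edge for slow rotation~\cite{AJR}. At fixed angular momentum, GP minimizers are known to exist in traps steeper than harmonic~\cite{NSS}. To my knowledge, the core density of the true lowest state just above one $\hbar$ per atom has not been determined for strong interactions. In this Letter it is obtained as a scaling law with no adjustable parameter. The rapid filling proposed in Ref.~\cite{Tang} does occur, and it continues until the core is full. In the regime considered here its cause is a second vortex in the dilute edge of the cloud (Table~\ref{tb}).

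\begin{table}[h]
\caption{Lowest states with angular momentum $(1+\delta)\hbar$ per atom, for $\delta=\ep^p$ and $\ep\to0$. The healing length is $\xi$.}
\label{tb}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Regime & Second vortex & Shift of first vortex & Relative density on axis\\
\hline
$2/3<p<4/3$ & present & $\ll\xi$ & $0$\\
\hline
$\delta\sim\delta_*$ & present & $(\delta/\delta_*)^{3/2}\xi$ & $f[(\delta/\delta_*)^{3/2}]^2$\\
\hline
$0<p<2/3$ & present & $\gg\xi$ & $1$\\
\hline
\end{tabular}
\end{table}

A rough argument shows what has to be proved. A vortex at a point where the density is a fraction $\tau$ of its central value carries $\tau^2\hbar$ per atom, and its energy is proportional to $\tau$ times a logarithm. The cheapest way to add $\delta$ is then one vortex at $\tau=\sqrt\delta$. Up to logarithms, the pattern rotates at a frequency of order $\delta^{-1/2}$. The flow of the edge vortex is screened by the inhomogeneous density and is only of order $\delta$ at the center. To rotate with the pattern, the central vortex must sit at a distance of order $\delta^{3/2}$ from the axis. The axis leaves the core when this distance exceeds $\xi$.

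Measure lengths in units of the Thomas-Fermi radius and set $\hbar=m=1$. The healing length is then $\ep$ and the trap frequency is $1/\ep$. Write $r=|x|$, $\tau=1-r^2$, $\tau_+=\max(\tau,0)$, $x^\perp=(-x_2,x_1)$ and $j(u)={\rm Im}(\bar u\nabla u)$. The disc of radius $s$ about $a$ is $B_s(a)$, and $B_s=B_s(0)$. The GP energy and angular momentum are
\begin{equation}
E(u)=\int\frac{|\nabla u|^2}{2}+\frac{r^2|u|^2}{2\ep^2}+\frac{|u|^4}{4\ep^2},\qquad L(u)=\int x^\perp\cdot j(u).
\end{equation}
The ground state $\eta>0$ solves $-\ep^2\Delta\eta=(\tau-\eta^2)\eta$, and its mass $M=\int\eta^2$ tends to $\pi/2$. A \emph{minimizer} will mean a minimizer of $E$ with $\int|u|^2=M$ and $L(u)=(1+\delta)M$. The corresponding Hamiltonian for $N$ bosons is
\begin{equation}
H_N=\sum_i\Big(-\frac{\Delta_i}{2}+\frac{r_i^2}{2\ep^2}\Big)+\frac{M}{2\ep^2N}\sum_{i<j}V_N(x_i-x_j),
\end{equation}
where $V_N$ is a normalized Gaussian of width $N^{-\alpha}$, $0<\alpha<1/2$.

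Let $U=f(r)e^{i\theta}$ be the vortex solution of $-\Delta U=(1-|U|^2)U$. It has $f'(0)>0$, $1-f=O(r^{-2})$ and $f'=O(r^{-3})$. In terms of
\[
\GL_\ep(v;D)=\int_D\frac{|\nabla v|^2}{2}+\frac{(1-|v|^2)^2}{4\ep^2},
\]
its core energy $\gamma$ is defined by $\GL_1(U;B_R)=\pi\ln R+\gamma+O(R^{-2})$. Put
\begin{gather}
\lambda=|\ln\ep|,\qquad t=\sqrt\delta,\qquad\Lambda=\ln(t^{3/2}/\ep),\qquad F_1=\pi\lambda+\gamma-\pi/2,\nonumber\\
c_0=\frac{\sin(\pi/\sqrt2)}{\pi/\sqrt2}\simeq0.358,\qquad\delta_*=(2c_0\ep\lambda)^{2/3}.
\end{gather}

\emph{Theorem.} Fix $0<\kappa<1/3$, and let $\ep\to0$ with $\ep^{2/3-\kappa}\le t\le\ep^\kappa$. Minimizers exist for small $\ep$. The following statements hold uniformly in $\delta$ and in the choice of state.

(i) The energy of a minimizer and its rotation frequency, the Lagrange multiplier of $L$, are
\begin{equation}
E(u)-E(\eta)=F_1+(1+o(1))\pi t\Lambda,\qquad\Omega=(1+o(1))\Lambda/t.\label{eq:T1}
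\end{equation}

(ii) A minimizer has exactly one zero $a$ in $B_{1/2}$, and $|u|/\eta=f(|x-a|/\ep)+o(1)$ uniformly there. It also has winding number one around a disc of radius $o(t)$ whose center $b$ satisfies $\tau(b)=(1+o(1))t$. Moreover,
\begin{equation}
a=-\frac{\delta^{3/2}}{4c_0\Lambda}\,\frac{b}{|b|}+o\Big(\ep+\frac{\delta^{3/2}}{\Lambda}\Big).\label{eq:T2}
\end{equation}

(iii) Let $\rho_N$ be the particle density of a lowest eigenstate of $H_N$ with angular momentum $L_N$, where $L_N/N\to1+\delta$ at fixed $\ep$. The sequence $M\rho_N/N$ is precompact in $L^1$. Each limit point $\rho$ satisfies, uniformly on $B_{1/2}$,
\begin{equation}
\frac{\rho(x)}{\eta(x)^2}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,f\Big(\Big|\frac r\ep-Se^{i\theta}\Big|\Big)^2+o(1),\qquad S=\Big(\frac{\delta}{\delta_*}\Big)^{3/2}.\label{eq:T3}
\end{equation}
In particular, $\rho(0)/\eta(0)^2=f(S)^2+o(1)$.

In the proof, $\lesssim$ and $\asymp$ allow constants that depend on $\kappa$. Note that $\Lambda\asymp\lambda$. For $u=\eta v$ of mass $M$, the Lassoued-Mironescu identity~\cite{LM,AJR} reads
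\begin{equation}
E(u)-E(\eta)=F(v):=\int\frac{\eta^2|\nabla v|^2}{2}+\frac{\eta^4(1-|v|^2)^2}{4\ep^2}.
\end{equation}
The integral over a set $D$ is denoted by $F(v;D)$, and its second, potential, part by $P(v;D)$. Vorticity is measured by
\[
\bra v,\psi\ket=-\int\nabla^\perp\psi\cdot j(v)=2\int\psi\det\nabla v.
\]
With $\zeta(r)=\int_r^\infty r'\eta(r')^2dr'$ one has $M=2\pi\zeta(0)$ and $L(u)=\bra v,\zeta\ket$. Four groups of known results will be used.

(A) The ground state~\cite{KS,AJR} obeys $\eta^2\asymp\tau+\ep^{2/3}$ for $r\le1$ and $\eta^2\lesssim\ep^{2/3}e^{-c(r-1)/\ep^{2/3}}$ for $r\ge1$. Also $\zeta\lesssim\eta^2(\tau_++\ep^{2/3})$. For $\tau\gg\ep^{2/3}$,
\begin{equation}
|\eta^2-\tau|\lesssim\ep^2\tau^{-2},\qquad|\nabla(\eta^2-\tau)|\lesssim\ep\tau^{-3/2},\qquad\zeta=(\tfrac14+o(1))\tau^2.
\end{equation}
The second estimate follows from the first and the equation for $\eta$ on discs of radius $\ep/\sqrt\tau$. The third follows by integration. Completing the square in $E$~\cite{AJR} shows that $F(v)\lesssim\lambda$ implies
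\begin{equation}
\int\ep^2|\nabla u|^2+(|u|^2-\tau_+)^2+(r^2-1)_+|u|^2\lesssim\ep^2\lambda.\label{eq:TF}
\end{equation}
Splitting the plane at $\tau=\pm\ep^{2/3}$ and using the Cauchy-Schwarz inequality then gives
\begin{equation}
\int(1-\tau_+/\eta^2)^2|u|^2\lesssim\ep^{4/3}\lambda.\label{eq:edge}
\end{equation}

(B) The vortex ball construction of Jerrard and Sandier is used as stated in Ref.~\cite{SS}. Suppose $\ep'$ is small, $\GL_{\ep'}(w;D)\le\ep'^{-\sigma}$ with $0<\sigma<1$, and $C\ep'^{1-\sigma}<\varrho<1/2$. Let $D'$ consist of the points of $D$ farther than $\ep'$ from its boundary. Then disjoint closed discs of total radius at most $\varrho$ cover $\{|w|<1/2\}\cap D'$. If $2\le\bar C\le(\varrho/\ep')^{1/2}$ and $\GL_{\ep'}(w;D)<\bar C\ln(\varrho/\ep')$, each disc in $D'$ of degree $n$ has energy at least $\pi|n|[\ln(\varrho/\ep'\bar C)-C]$.

(C) Let ${\cal D}(a,D)$ be the supremum of $|\bra v,\psi\ket-2\pi\psi(a)|$ over 1-Lipschitz $\psi$ vanishing outside $D$. Jerrard and Spirn~\cite{JS} proved two estimates. If ${\cal D}(0,B_{1/2})\to0$ and $\GL_\ep(v;B_{1/2})\le(\pi+o(1))\lambda$, there is a point $a\to0$ with
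\begin{equation}
{\cal D}(a,B_{1/2})\le\ep^{1-o(1)}.\label{eq:JS1}
\end{equation}
If $\ep\ll s$ and ${\cal D}={\cal D}(a,B_s(a))\ll s$, then
\begin{equation}
\GL_\ep(v;B_s(a))\ge\pi\ln(s/\ep)+\gamma-C\big(\ep\sqrt{\ln(s/\ep)}+{\cal D}\big)/s.\label{eq:JS2}
\end{equation}

(D) If a solution of $-\Delta v=(1-|v|^2)v$ on the plane has finite $\int(1-|v|^2)^2$, this integral equals $2\pi n^2$, where $n$ is the degree~\cite{BMR}. If $|n|=1$, then $v=U$ up to translation, phase and conjugation~\cite{Mir}.

The first step is a vorticity estimate that stays accurate near the edge. Let $t\le T\le1$, let $\eta w$ have finite energy, and suppose $F(w)\lesssim T\lambda$. I claim that there are disjoint discs $D_i$ of total radius at most $T\lambda^{-3}$, with centers $b_i$, depths $\tau_i=\tau(b_i)\ge T\lambda^{-2}$ and degrees $n_i\ne0$, such that
\begin{align}
F(w;D_i)-\tfrac12P(w;D_i)&\ge(1-o(1))\pi|n_i|\tau_i\ln(T^{3/2}/\ep),\label{eq:ball}\\
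\bra w,\psi\ket&=2\pi\sum_in_i\psi(b_i)+O(T^2/\lambda).\label{eq:jac}
\end{align}
Here $\psi$ is any function with $|\nabla\psi|\lesssim(1+r)\eta^2$ and $|\psi|\lesssim\eta^2(\tau_++\ep^{2/3})$.

To prove this, put $\tau_0=T\lambda^{-2}$ and $\ep'=2\ep/\sqrt{\tau_0}$. On $D=\{\tau>\tau_0\}$ the integrand of $F-P/2$ is at least $\eta^2$ times that of $\GL_{\ep'}$, so $\GL_{\ep'}(w;D)\lesssim\lambda^3$. Apply (B) with $\varrho=T\lambda^{-3}$ and $\bar C=\lambda^3$, which is allowed because $\varrho/\ep'\ge\ep^{-\kappa}$. Keep the discs in $D'$ of nonzero degree. On each of them $\eta^2=(1+o(1))\tau_i$, which gives Eq.~(\ref{eq:ball}).

For Eq.~(\ref{eq:jac}), use a cutoff in $\tau/\tau_0$ to write $\psi=\psi_1+\psi_2$, with $\psi_1$ supported in $\tau\ge2\tau_0$ and $\psi_2$ in $\tau\le3\tau_0$. As in Ref.~\cite{AJR}, $|\bra w,\psi_2\ket|\le\int|\psi_2||\nabla w|^2\lesssim\tau_0F$. By Eq.~(\ref{eq:ball}), $\sum|n_i\psi_2(b_i)|$ has the same bound. For $\psi_1$, follow the usual Jacobian estimate~\cite{JSo} and replace $w$ by $\tilde w=w/\max(|w|,\frac12)$. This costs $O(\ep'F)$, because $|j(\tilde w)-j(w)|\le2|1-|w|^2||\nabla w|$. The determinant of $\nabla\tilde w$ vanishes outside the discs of (B), and its integral over each disc is $\pi$ times the degree. Freezing $\psi_1$ on each disc costs $O(\varrho F)$ in total. All these errors are $O(T^2/\lambda)$, and the claim follows.

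The bound $\sum n_i\tau_i^2\le(\max_{n_i>0}\tau_i)\sum|n_i|\tau_i$ has a consequence that will be used twice. For any $T'>0$, after relabeling,
\begin{equation}
\left.\begin{array}{l}\sum|n_i|\tau_i\le(1+o(1))T'\\[2pt]\sum n_i\tau_i^2\ge(1-o(1))T'^2\end{array}\right\}
\ \Longrightarrow\ n_1=1,\quad\tau_1=(1+o(1))T',\quad\sum_{i>1}|n_i|\tau_i=o(T').\label{eq:one}
\end{equation}

The second step is an upper bound. Splitting the integral at $r=\ep^{1/3}$ gives $F(U(x/\ep))=F_1+O(\ep^{2/3}\lambda)$. Multiply $U(x/\ep)$ by a vortex-antivortex pair $w_0$. Place the vortex at $\tau=t'\in[t/2,2t]$ and the antivortex at its mirror image outside the unit circle. Let $|w_0|$ rise linearly to one over the distance $\ep/\sqrt t$ from each zero. Cut off the phase of the pair at a distance of order $t$, where it is single valued.

The antivortex has exponentially small weight. Hence $F(w_0)=(1+o(1))\pi t'\Lambda$ and $\bra w_0,\zeta\ket=\pi t'^2/2+o(t^2)$, while the cross terms in the energy are $O(t^2)$. The product has mass $M-O(\ep^2\lambda)$, so normalizing it changes $F$ by $O(\ep^2\lambda^2)$. Its angular momentum per particle is $1+t'^2+o(t^2)$. By continuity this equals $1+\delta$ for some $t'=(1+o(1))t$. Every minimizer $u=\eta v$ therefore satisfies
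\begin{equation}
F(v)\le F_1+(1+o(1))\pi t\Lambda.\label{eq:up}
\end{equation}
From now on $u$ is any minimizer; existence is shown at the end. Since $1+\delta$ is not an integer, the two constraints have independent derivatives. Thus $v$ is a smooth solution of
\begin{equation}
-\dv(\eta^2\nabla v)+2i\Omega\eta^2\partial_\theta v+\ep^{-2}\eta^4(|v|^2-1)v=\mu\eta^2v.\label{eq:EL}
\end{equation}

The third step is to find the two vortices. Apply Eqs.~(\ref{eq:ball})--(\ref{eq:one}) to $v$ with $T=T'=1$ and $\psi=\zeta$. One disc of degree one shrinks to the origin and contains all but $o(\lambda)$ of the energy. By Eq.~(\ref{eq:jac}), ${\cal D}(0,B_{1/2})\to0$, so (C) provides a point $a$ satisfying Eq.~(\ref{eq:JS1}). Let $(d,\theta_a)$ be polar coordinates about $a$, and put
\[
s=\ep^{1/3},\qquad w=ve^{-i\theta_a},\qquad X=F(w;\{d>s\})\lesssim\lambda.
\]
The energy splits exactly as
\begin{equation}
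F(v)=F(v;B_s(a))+\int_{d>s}\frac{|u|^2}{2d^2}+X+K,\qquad K=\int_{d>s}\eta^2\nabla\theta_a\cdot j(w).\label{eq:split}
\end{equation}
By Eq.~(\ref{eq:JS2}), the first term is at least $\pi\ln(s/\ep)+\gamma$. By Eq.~(\ref{eq:TF}), the second equals $\pi\ln(1/s)-\pi/2$. Both statements hold up to $O(|a|+\lambda|a|^2+\ep^{2/3-o(1)})$.

To estimate $K$, let $\psi_0(r)=\int_r^\infty\tau_+(r')dr'/r'$. Fix a smooth cutoff $\chi(r)$ equal to one for $r\le1/4$ and zero for $r\ge1/3$. Put $\psi_{\rm in}=\chi(d)\psi_0(\max(d,s))$ and $\psi_{\rm out}=(1-\chi(r))\psi_0(r)$. For $d>s$, the field $-\nabla^\perp(\psi_{\rm in}+\psi_{\rm out})$ differs from $\tau_+\nabla\theta_a$ by $O(|a|\tau_+/d)$. With Eq.~(\ref{eq:edge}) this gives
\begin{equation}
K=\bra w,\psi_{\rm in}\ket+\bra w,\psi_{\rm out}\ket+O\big((|a|+\ep^{2/3})\sqrt{\lambda X}\big),
\end{equation}
where the brackets are taken in the form involving $j(w)$. Since $j(w)=j(v)-|v|^2\nabla\theta_a$, Eq.~(\ref{eq:JS1}) and the Cauchy-Schwarz inequality give
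\[
\bra w,\psi_{\rm in}\ket=\bra v,\psi_{\rm in}\ket-2\pi\psi_{\rm in}(a)+\int(|v|^2-1)\nabla^\perp\psi_{\rm in}\cdot\nabla\theta_a=O(\ep^{1-o(1)}/s).
\]
The crude bound $|\bra w,\psi_{\rm out}\ket|\lesssim\sqrt X$ and Eq.~(\ref{eq:up}) already imply $X=o(\lambda)$.

By averaging, there is a radius $s'\in[s,s\ep^{-\kappa/2}]$ for which $s'$ times the energy of $w$ on the circle $d=s'$ is $O(X/\lambda)=o(1)$. On this circle $w$ is uniformly close to a constant of modulus one. Extend its phase harmonically inside, and bring its modulus linearly to one over a distance $\ep$. The resulting map $\hat w$ equals $w$ for $d>s'$ and has $F(\hat w)\le(1+o(1))X$.

Apply the first step to $\hat w$ with $T=t+|a|+X/\lambda=o(1)$. Then $\sum|n_i|\tau_i\lesssim T$, so $\bra w,\psi_{\rm out}\ket=O(T^2)$. Equation~(\ref{eq:split}) becomes $F(v)\ge F_1+X-o(T\lambda)$. Together with Eqs.~(\ref{eq:ball}) and (\ref{eq:up}), this yields
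\begin{equation}
X\le\pi t\Lambda+o(T\lambda),\qquad\sum|n_i|\tau_i\le t+o(T).\label{eq:budget}
\end{equation}

For the angular momentum, let $\zeta_1$ be $\zeta-\zeta(a)$ times a cutoff equal to one for $d\le s'$ and zero for $d\ge2s'$. Then $\zeta_2=\zeta-\zeta_1$ is constant for $d\le s'$, and
\[
L=\bra v,\zeta_1\ket+\bra\hat w,\zeta_2\ket-\int|v|^2\nabla^\perp\zeta_2\cdot\nabla\theta_a.
\]
Since $|\nabla\zeta_1|\lesssim|a|+s'$, the first term is $o(T^2)$ by Eq.~(\ref{eq:JS1}). The second is given by Eq.~(\ref{eq:jac}). The third is $2\pi\zeta(a)+O(\ep\sqrt{\lambda X}+\ep^2\lambda)$, where Eq.~(\ref{eq:TF}) is used for $r>2$. This error is also $o(T^2)$, because $T^{3/2}\ge\ep^{1-3\kappa/2}$. The constraint $L=2\pi\zeta(0)(1+t^2)$ thus reads
\begin{equation}
t^2+2|a|^2=\sum n_i\tau_i^2+o(T^2).
\end{equation}
By Eq.~(\ref{eq:budget}), the right side is at most $t^2+o(T^2)$. Hence $|a|=o(T)$ and $T\asymp t$. Now Eq.~(\ref{eq:one}) with $T'=t$ gives the second vortex, $b=b_1$. Equation~(\ref{eq:ball}) gives $X=(1+o(1))\pi t\Lambda$, which proves the energy formula in Eq.~(\ref{eq:T1}). It also shows that
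\begin{equation}
F(\hat w;\mathbb R^2\setminus D_1)+P(\hat w;D_1)=o(t\lambda),\qquad\int_{D_1}|\nabla w|^2=(1+o(1))2\pi\Lambda.\label{eq:conc}
\end{equation}

The fourth step is to determine the frequency and the shape of the core. Dilations $u\to ku(kx)$ preserve both constraints, so the trap energy is $E/2$. Multiplying the GP equation by $\bar u$ then gives $(\ep^{-2}+\mu)M=3E(u)-\int|\nabla u|^2-2\Omega L$. Subtract the same identity for $\eta$ and use Eq.~(\ref{eq:TF}). The result is $|\mu|\lesssim\lambda+|\Omega|$.

Testing Eq.~(\ref{eq:EL}) with $\Xi\cdot\nabla v$, for a compactly supported vector field $\Xi$, gives the force balance
\begin{align}
{\cal S}[\Xi]&:=\int\Big[\eta^2\partial_i\Xi_j-\frac{\delta_{ij}}2\dv(\eta^2\Xi)\Big]{\rm Re}(\partial_i\bar v\,\partial_jv)-\frac{(1-|v|^2)^2}{4\ep^2}\dv(\eta^4\Xi)\nonumber\\
&=\Omega\bra v,\eta^2x\cdot\Xi\ket+\frac\mu2\int(1-|v|^2)\dv(\eta^2\Xi).\label{eq:force}
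\end{align}
Take $\Xi$ to be $x$ times a cutoff equal to one for $t/2\le\tau\le2t$ and supported in $t/4\le\tau\le4t$. Over this layer, $\int|1-|v|^2|\lesssim\ep\sqrt\lambda$ and $\int|v|^2\lesssim t$. The tensor in brackets is bounded, and on $D_1$ it equals $(1+o(1))\delta_{ij}$. Thus Eq.~(\ref{eq:conc}) gives ${\cal S}=(1+o(1))2\pi\Lambda$. Equation~(\ref{eq:jac}) with $\psi=t\eta^2x\cdot\Xi$ gives $\bra v,\eta^2x\cdot\Xi\ket=(1+o(1))2\pi t$. The term containing $\mu$ is $o(\lambda+t|\Omega|)$. This proves the formula for $\Omega$, and in particular
\begin{equation}
\ep^{-\kappa}\le\Omega=o(1/\ep),\qquad|\mu|\lesssim\Omega.\label{eq:Om}
\end{equation}

Because $\Omega<1/\ep$, Kato's inequality for $\nabla-i\Omega x^\perp$ gives $|u|^2\le1+\ep^2\mu$. Elliptic estimates then give $|\nabla v|\lesssim1/\ep$ on $B_{3/4}$, and local $C^1$ compactness on the scale $\ep$. Since $t\lambda\to0$, Eq.~(\ref{eq:split}) implies
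\begin{equation}
\GL_\ep(v;B_s(a))\le\pi\ln(s/\ep)+\gamma+o(1),\qquad X=o(1).\label{eq:coreE}
\end{equation}
Following an idea of del Pino and Felmer~\cite{dPF}, subtract Eq.~(\ref{eq:JS2}) with $\ep$ replaced by $k\ep$, $k>1$. The potential energy in $B_s(a)$ is then at most $\pi\ln k/(1-k^{-2})+o(1)$. Letting $k\to1$ gives
\[
\ep^{-2}\int_{B_{3/4}}(1-|v|^2)^2\le2\pi+o(1).
\]

There is a point of $B_{1/2}$ where $|v|<1/2$, for otherwise the vorticity there would tend weakly to zero. By the gradient bound and $X=o(1)$, this point tends to the origin. By (D), the rescaled limit about it is a vortex of degree $\pm1$, which uses up the whole bound $2\pi$. Hence $|v|\to1$ uniformly on $B_{1/2}$ at distances much larger than $\ep$ from this vortex. Since $f'(0)>0$, there is exactly one zero $a'$. It follows that $\bra v,\psi\ket=\pm2\pi\psi(a')+O(\ep\sqrt\lambda)$ for the test functions in (C). The sign must be positive, and $a'$ satisfies Eq.~(\ref{eq:JS1}). We may therefore take $a=a'$ from the start. This proves (ii), except for Eq.~(\ref{eq:T2}).

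On $B_{1/2}$ write $v=qe^{i\Theta}$, with $\Theta=\theta_a+\phi$ and $\phi$ single valued, and put $g=1-q$. For fixed $R$,
\begin{equation}
\|g\|_2\lesssim\ep,\qquad\|(r+d)g\|_2=o(\ep),\qquad|\nabla\phi|\le C_R/d\ \ (d<R\ep),\qquad\|\nabla\phi\|_{L^2(d>\ep)}\lesssim1.\label{eq:core}
\end{equation}
The first three bounds follow from the preceding paragraph. For the last, expand $q^2|\nabla\theta_a+\nabla\phi|^2$ on $R\ep<d<s$. There $\int\nabla\theta_a\cdot\nabla\phi=0$, while $\|g/d\|_2$ and $\int|g|/d^2$ are bounded. Equation~(\ref{eq:coreE}) then bounds $\int|\nabla\phi|^2$ on this annulus and outside it.

The fifth step is to compute the flow that the edge vortex induces at the center. Write $\beta$ for any quantity that is $o(t^2+\Omega\ep)+O(\lambda|a|)$. All such quantities tend to zero. By Eq.~(\ref{eq:Om}), $\ep^{1-\kappa/2}$ is one of them. So is $\ep^{2/3}\sqrt{\lambda X}=o(\sqrt{\ep t})$, since $\sqrt{\ep t}\le t^2+\ep/t$.

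Equation~(\ref{eq:EL}) contains the continuity equation
\begin{equation}
\dv\big[\eta^2j(v)-\Omega\eta^2(|v|^2-1)x^\perp\big]=0.\label{eq:cont}
\end{equation}
The field $(1-d^2)\nabla\theta_a$ is divergence free. On $B_{1/2}$ we therefore have
\begin{equation}
\dv(\eta^2q^2\nabla\phi)=\dv G_1,\qquad|G_1|\lesssim(|g|+\ep^2+|a|)/d+\Omega r|g|.\label{eq:phi}
\end{equation}
Equivalently, $\dv(\tau\nabla\phi)=\dv G_2$ with $G_2=G_1+(\tau-\eta^2q^2)\nabla\phi$. For $1<p<2$, let $1/p^*=1/p-1/2$. Interpolation gives $\|g\|_{p^*}\lesssim\ep^{2/p^*}$. H\"older's inequality and Eq.~(\ref{eq:core}) then give $\|G_2\|_p\lesssim\ep^{2/p^*}+\beta$. Let $\phi_1$ solve $\dv(\tau\nabla\phi_1)=\dv G_2$ with zero boundary values on $B_{1/2}$. The standard $L^p$ estimate gives
\begin{equation}
\phi=\phi_1+h,\qquad\dv(\tau\nabla h)=0,\qquad\|\phi_1\|_{p^*}+\|\nabla\phi_1\|_p\lesssim\ep^{2/p^*}+\beta.\label{eq:h}
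\end{equation}
Taking $p$ close to one shows that $\|\nabla\phi_1\|_1=\beta$.

The smooth part $h$ is found by a multipole expansion. For $m\ge1$, consider $(r\tau y')'=m^2\tau y/r$. Its logarithmic derivative $z=ry'/y$ obeys
\[
rz'=m^2-z^2+2r^2z/\tau.
\]
The sign of the right side at $z=0$ and $z=\pm m$ gives two bounds. The solution regular at $r=0$ has $z\ge m$. The solution $y_m$ regular at $r=1$, with $y_m(1)=1$, has $-m\le z\le0$, so $1\le y_m\le r^{-m}$. For any angle $\theta_0$, define
\[
Y=y_m\sin(m\theta-\theta_0),\qquad Z=\frac{r\tau y_m'}{m}\cos(m\theta-\theta_0),\qquad\text{so that}\quad\tau\nabla Y=\nabla^\perp Z.
\]
Outside the unit disc, extend $Z$ by zero and let $y_m$ fall linearly to zero at $r=2$. For $r\ge1/4$, the quantities $|Y|$, $|\nabla Y|$, $|\nabla Z|/\tau$ and $|Z|/\tau^2$ are all $O(m4^m)$.

Test Eq.~(\ref{eq:cont}) with $(1-\chi)Y$. Use $\dv(\eta^2\nabla\theta)=0$, $X=o(1)$ and Eq.~(\ref{eq:edge}). Then apply Eq.~(\ref{eq:jac}) to $(1-\chi)Z$. Uniformly in $m$, the two results are
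\[
\int\tau_+j(w)\cdot\nabla[(1-\chi)Y]=m4^m\beta,\qquad\bra w,(1-\chi)Z\ket=2\pi Z(b)+m4^m\beta.
\]
The left sides add up to $\int j(w)\cdot(Z\nabla^\perp\chi-\tau Y\nabla\chi)$. On the support of $\nabla\chi$, $j(w)=q^2\nabla\phi$ differs from $\nabla h$ by $\beta$ in $L^1$. An integration by parts gives
\begin{equation}
\oint\tau(Y\partial_rh-h\partial_rY)=2\pi Z(b)+m4^m\beta.\label{eq:W}
\end{equation}
The integral may be taken over any circle about the origin in $B_{1/2}$, since it does not depend on the radius.

Evaluate it at $r=1/3$ and use the bounds on $z$. The $m$th Fourier component of $h$ is $O(4^m(t^2+\beta))$ there, and hence $O((12r)^m(t^2+\beta))$ for $r\le1/3$. Summation and interior regularity give
\begin{equation}
\|h-h(0)\|_{C^2(B_{1/20})}\lesssim t^2+\beta.\label{eq:hb}
\end{equation}
For $m=1$ the radial equation is hypergeometric, with solution
\begin{equation}
y_1=r^{-1}\,{}_2F_1\big(1/\sqrt2,-1/\sqrt2;1;1-r^2\big).
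\end{equation}
Gauss's formula gives $ry_1\to1/[\Gamma(1+1/\sqrt2)\Gamma(1-1/\sqrt2)]=c_0$ as $r\to0$. Near the edge, $r\tau y_1'=-(\frac14+o(1))\tau^2$. Let $e$ be the unit vector at angle $\theta_0$, and shrink the circle in Eq.~(\ref{eq:W}) to the origin. This gives $c_0\nabla h(0)\cdot e^\perp=-t^2\,e\cdot b/(4|b|)+\beta$, that is,
\begin{equation}
\nabla^\perp h(0)=\frac{t^2}{4c_0}\frac{b}{|b|}+\beta.\label{eq:flow}
\end{equation}

The sixth step is the force balance on the central vortex. It must be accurate enough to fix $a$ within $o(\ep)$ when $a$ is of order $\ep$. This requires the amplitude equation contained in Eq.~(\ref{eq:EL}),
\begin{equation}
-\dv(\eta^2\nabla g)+\ep^{-2}\eta^4q(1+q)g=G_0,\qquad|G_0|\lesssim|\nabla\Theta|^2+\Omega(1+r|\nabla\Theta|).\label{eq:amp}
\end{equation}
Let $\chi_R$ equal one on $B_{1/50}\setminus B_{R\ep}(a)$ and be supported in $B_{1/20}\setminus B_{R\ep/2}(a)$, with $|\nabla^k\chi_R|\lesssim d^{-k}$. For large $R$ we have $q\ge1/2$ on its support. Apply Kato's inequality to Eq.~(\ref{eq:amp}) and test with $\chi_R/d$. By Eq.~(\ref{eq:core}),
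\begin{equation}
\int\frac{\chi_R|g|}{d}\lesssim\ep^2\int_{{\rm supp}\,\chi_R}\Big(\frac{|G_0|}{d}+\frac{|g|}{d^3}\Big)\lesssim\frac\ep R+\ep^2\Omega.\label{eq:tail}
\end{equation}

Next fix $R$ and test Eq.~(\ref{eq:phi}) with $d\chi_R^2(\phi-h(0))$. This gives
\[
\int d\chi_R^2|\nabla\phi|^2\lesssim\int_{{\rm supp}\,\chi_R}\Big(\frac{(\phi-h(0))^2}{d}+d|G_1|^2\Big)=\beta.
\]
Here the first term on the right is bounded by H\"older's inequality, Eq.~(\ref{eq:hb}), and Eq.~(\ref{eq:h}) with $p^*$ slightly above four. The second is $O(\ep+|a|^2+\Omega^2\ep^2)$. Testing Eq.~(\ref{eq:amp}) with $d\chi_R^2g$ similarly gives
\[
\int d\chi_R^2\Big(|\nabla g|^2+\frac{g^2}{\ep^2}\Big)\lesssim\ep\sqrt\lambda+\int d\chi_R^2|\nabla\phi|^2+\Omega\|dg\|_2=\beta.
\]
The disc $d<R\ep$ adds only $O(\ep)$, so
\begin{equation}
\int_{B_{1/50}}d\,\big(|\nabla q|^2+q^2|\nabla\phi|^2+\ep^{-2}g^2\big)=\beta.\label{eq:Q}
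\end{equation}

Now use Eq.~(\ref{eq:force}) with $\Xi=e\chi(20r)$, for any unit vector $e$. By Eq.~(\ref{eq:core}), the term containing $\mu$ is $o(\Omega\ep)$. With $\psi=\eta^2x\cdot\Xi$,
\[
\bra v,\psi\ket=2\pi\psi(a)+\int(1-q^2)\nabla^\perp\psi\cdot\nabla\Theta.
\]
The integral over $d<R\ep$ is $\ep\int_{B_R}(1-f^2)e^\perp\cdot\nabla\theta+o(\ep)$, and its leading term vanishes by symmetry. The remainder is bounded by Eq.~(\ref{eq:tail}) and by $\|g\|_{L^2(d>R\ep)}$. Both bounds, divided by $\ep$, vanish as $\ep\to0$ and then $R\to\infty$. The right side of Eq.~(\ref{eq:force}) is therefore $(1+o(1))2\pi\Omega\,e\cdot a+\beta$.

On the left side, replace $\eta^2$ by $\tau$ at a cost $O(\ep\lambda)$. The tensor $A_{ij}=\tau\partial_i\Xi_j-\frac12\delta_{ij}\dv(\tau\Xi)$ and the function $\dv(\tau^2\Xi)$ are smooth and odd in $x$. They are thus $O(d+|a|)$. By Eq.~(\ref{eq:Q}), the potential term and the terms quadratic in $\nabla q$ or $\nabla\phi$ contribute $\beta$. In the other terms, replace $A(x)$ by $A(x-a)$ at a cost $O(\lambda|a|)$, and then $q^2$ by one at a cost $O(\ep\sqrt\lambda)$. The term quadratic in $\nabla\theta_a$ now vanishes by parity. The term linear in $\nabla\phi$ has a bounded coefficient, so Eqs.~(\ref{eq:h}) and (\ref{eq:hb}) give
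\[
{\cal S}[\Xi]=\int(A_{ij}+A_{ji})\,\partial_i\theta\,\partial_jh+\beta.
\]
For any irrotational field $W$ with $\dv(\tau W)=0$,
\[
A_{ij}W_iW_j=\dv\big[\tau(W\cdot\Xi)W-\tfrac12\tau|W|^2\Xi\big].
\]
Take the part of this identity that is linear in $h$, for $W=\nabla\theta+\nabla h$. Integrating outside a shrinking circle about the origin gives ${\cal S}=-2\pi e\cdot\nabla^\perp h(0)+\beta$. Since $\lambda=o(\Omega)$, the force balance and Eq.~(\ref{eq:flow}) give
\begin{equation}
\Omega a=-\frac{t^2}{4c_0}\frac{b}{|b|}+o(t^2+\Omega\ep+\Omega|a|).
\end{equation}
With $\Omega=(1+o(1))\Lambda/t$, this is Eq.~(\ref{eq:T2}).

The last step is to prove existence and pass to the many-body problem. In a harmonic trap, angular momentum can escape to infinity at finite energy cost. This is controlled by the separation of the center of mass~\cite{Kohn}. On functions of mass $M$, define
\begin{equation}
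\tilde E(u)=E(u)+\ep^{-1}|L(u)-(1+\delta)M|.
\end{equation}
The functionals $E\mp L/\ep$ have the nonnegative quadratic parts $\frac12\int|(\nabla\mp ix^\perp/\ep)u|^2$. Thus $\tilde E$ is the maximum of two weakly lower semicontinuous functionals. Since the trap is confining, $\tilde E$ attains its minimum $E_*$.

The displacement $u\to e^{\pm ic^\perp\cdot x/\ep}u(x-c)$ preserves $E\mp L/\ep$. It changes $L$ by $\pm M|c|^2/\ep$ plus a term linear in $c$. Any $u$ can therefore be displaced to a state with the prescribed angular momentum and energy $\tilde E(u)$. Hence constrained minimizers exist and have energy $E_*$. Suppose a minimizer of $\tilde E$ had $L\ne(1+\delta)M$. Along its displacement, $L$ would cross the prescribed value with nonzero slope. The resulting constrained minimizer would have $\Omega=\pm1/\ep$, contrary to Eq.~(\ref{eq:Om}). The two problems thus have the same minimizers.

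Let $E_N(L)$ be the lowest eigenvalue of $H_N$ at angular momentum $L$. The product state built from a minimizer has energy $N(E_*/M+o(1))$. By the law of large numbers, almost all its weight lies in sectors with $L=(1+\delta)N+o(N)$. Since $H_N\ge0$, one of these sectors has $E_N(L)\le N(E_*/M+o(1))$. Adding a center-of-mass quantum of either circulation shows that $|E_N(L+1)-E_N(L)|\le1/\ep$. Therefore $\limsup E_N(L_N)/N\le E_*/M$.

For the lower bound, use the quantum de Finetti theorem~\cite{LNR}. For a confined gas with bounded energy per particle, it states that along a subsequence every $k$-body density matrix converges in trace norm to $\int|\varphi^{\otimes k}\ket\bra\varphi^{\otimes k}|\,d\nu(\varphi)$. Here $\nu$ is a probability measure on normalized orbitals. The interaction can be written as
\[
\frac{2}{N^2}\sum_{i<j}V_N(x_i-x_j)=\int\frac{d^2k}{(2\pi)^2}\hat V_N(k)\Big|\frac1N\sum_je^{ik\cdot x_j}\Big|^2-\frac{V_N(0)}{N}.
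\]
By Fatou's lemma, the lower limit of its expectation is at least $\int\|\varphi\|_4^4\,d\nu$.

Let $H^0$ and $l$ be the one-body energy and angular momentum, so that $H^0\ge|l|/\ep$. Let $\Pi$ project onto the levels of $H^0$ below a cutoff. In the sector $L_N$,
\[
\frac1N\sum_iH^0_i\ge\frac1N\sum_i(\Pi H^0)_i+\frac1\ep\Big|\frac{L_N}{N}-\frac1N\sum_i(\Pi l)_i\Big|.
\]
All moments of the bounded operator $N^{-1}\sum_i(\Pi l)_i$ converge to those of $\bra\varphi|\Pi l|\varphi\ket$ under $\nu$. Let $N\to\infty$, and then remove the cutoff by Fatou's lemma. This gives
\[
\liminf E_N(L_N)/N\ge M^{-1}\int\tilde E(\sqrt M\varphi)\,d\nu.
\]
Comparison with the upper bound shows that $\sqrt M\varphi$ is a minimizer for $\nu$-almost every $\varphi$.

The limit $\rho$ is thus an average of the densities in (ii). It is continuous on $B_{1/2}$ by the gradient bound, and it is radial because each $\rho_N$ is. If $\delta\asymp\delta_*$, then $\Lambda=(\frac12+o(1))\lambda$, and Eq.~(\ref{eq:T2}) gives $|a|/\ep=S+o(1)$. If $\delta/\delta_*\to0$, both $|a|/\ep$ and $S$ tend to zero. If $\delta/\delta_*\to\infty$, both diverge, and the corresponding angular averages of $f^2$ tend uniformly to one. This proves Eq.~(\ref{eq:T3}) and completes the proof of the theorem.

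The density in Eq.~(\ref{eq:T3}) is the one-body density of an angular momentum eigenstate, the same quantity that was computed in Ref.~\cite{Tang}. Each GP state in the mixture still has an empty core, and the filling comes from averaging over the direction of its displacement. The theorem also bounds the threshold left open there. A second vortex is present once $\delta$ exceeds $\ep^{4/3}$ by an arbitrarily small power of $\ep$. At $\delta\sim\ep^{4/3}$ its distance from the edge would equal the thickness $\ep^{2/3}$ of the surface layer, and I make no claim for smaller $\delta$.

The order of limits matters for a comparison with experiment. Taking $N\to\infty$ first means that a healing area contains many atoms. The cloud fitted in Ref.~\cite{Tang} is three-dimensional, has an interatomic spacing comparable to $\xi$, and has $\ep\approx0.07$. The fitted value $\delta\approx0.05$ is then close to $\ep^{4/3}$. Those data lie outside the asymptotic regime, and the theorem neither confirms nor excludes that fit.

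To summarize, the lowest states of a large two-dimensional condensate with slightly more than one $\hbar$ per atom contain a second vortex near the edge. Its energy, position and rotation frequency have been determined, together with the shift it produces in the central vortex. The density on the axis follows the limiting curve $f[(\delta/\delta_*)^{3/2}]^2$, which starts as $\delta^3$ and saturates at the density of the gas at rest. The relative excess of angular momentum needed to fill the core is of order $(\ep|\ln\ep|)^{2/3}$, and it vanishes as the cloud grows.

\end{document}
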